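\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amscd,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}{Construction}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\irr}{Irr}

\begin{document}

\title{\textbf{Unique Roots under Tandem Duplication:\\ A Short Proof of the Classification}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A tandem duplication replaces a block of a sequence by two consecutive
copies of that block. When undoing such mutations in any order always
leads to the same root, data written in the root survives any number
of them. Jain, Farnoud, Schwartz, and Bruck determined all alphabets
and sets of duplication lengths for which this happens. We give a
short, self-contained proof of their classification. One lemma on
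overlapping squares handles both duplications of a fixed length and
duplications of length at most $3$, and replaces an enumeration of
some fifty overlap patterns. Over alphabets with at least two letters,
three explicit families of words rule out all remaining sets of
lengths. We also recover the optimal codes that correct arbitrarily
many duplications of a fixed length, or of length at most $2$.
\end{abstract}

\section{Introduction}

\IEEEPARstart{I}{nformation} written into the genome of a living cell
is copied at every division, and the copying is imperfect. One
possible error is a \emph{tandem duplication}, in which a segment is
written twice, as when $GATC$ turns into $GAT\underline{AT}C$. A
natural decoder removes repeated segments until none is left, and the
word at which it stops is called a \emph{root}. The outcome may depend
on the order of the removals. If segments of lengths $2$ and $3$ may be
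removed, then $ACAACAC$ can be shortened to $ACAC$ and then to $AC$,
but also to $ACAAC$, where the decoder is stuck.

Jain, Farnoud, Schwartz, and Bruck~\cite{JFSB} found exactly when the
order does not matter. Over three or more letters, the set of allowed
lengths must be a singleton, $\{1,2\}$, or $\{1,2,3\}$; smaller
alphabets admit further sets. This classification, stated in full as
Theorem~\ref{th:all} below, contains the uniqueness results on which
their codes are built.

The proof in~\cite{JFSB} uses separate methods for its three main
parts. Uniqueness for a fixed length, first shown by Leupold,
Mart\'in-Vide, and Mitrana~\cite{LMM}, is derived from a difference
transform. Uniqueness for lengths up to $3$ is reduced to a list of
some fifty words formed by two overlapping squares, whose verification
is left to the reader. The principal counterexample is a word of
alternating blocks, analyzed according to divisibility, parity, and
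several small values of the parameters.

The work closest to ours is that of Chee, Chrisnata, Kiah, and
Nguyen~\cite{CCKN}, who observed that duplications of length at most
$3$ can be simulated by duplications of blocks with distinct letters.
They quote root uniqueness from~\cite{JFSB}, and combine their
observation with a list of rules for sorting duplications by length in
order to decide whether two words have a common descendant. We borrow
the observation (Lemma~\ref{lem:plain}) but need no sorting.
Duplication had earlier been studied as a rewriting system, with
attention to confluence, by Leupold~\cite{Leu}. The passage from
single steps to unique roots is the standard induction behind Newman's
lemma~\cite{New}, a form of which is also used in~\cite{JFSB}.

Our main point is that, once the blocks have distinct letters, there
are no overlap patterns left to check. Two squares of different lengths
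then overlap so little that removing one does not disturb the other.
Two squares of equal length either behave in the same way or give the
same result. The fixed-length case is therefore settled by the same few
lines. For the converse, we replace the word of alternating blocks by
one in which the letter $b$ occurs only three times, and tell its roots
apart by counting that letter. The other ingredients are already short
in~\cite{JFSB}, and we include them with small changes. No outside
result is used in any proof.

Section~\ref{sec:prel} fixes notation, and Section~\ref{sec:unique}
proves uniqueness for a fixed length and for lengths up to $3$.
Section~\ref{sec:codes}, which the classification does not depend on,
derives the codes. Section~\ref{sec:roots} completes the
classification, and Section~\ref{sec:conc} contains closing remarks.

\section{Preliminaries}\label{sec:prel}

Throughout, $\Sigma$ is a non-empty finite alphabet, and $U$ is a
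non-empty, possibly infinite, subset of $\N=\{1,2,\dots\}$. The length
of a word $x\in\Sigma^*$ is written $|x|$. A \emph{square} is a word
$uu$ with $u$ non-empty, and $u$ is its \emph{base}. A
\emph{deduplication} of length $|u|$ is a step
\[ \alpha uu\beta\to\alpha u\beta,\qquad
   \alpha,\beta\in\Sigma^*,\quad |u|\in U, \]
and a \emph{duplication} is the reverse step. We may think of either
half of the square as the one being erased. A subscript on the arrow
gives the length of the step, and $\to^*$ stands for zero or more
steps. If $z\to^* x$, then $z$ is a \emph{descendant} of $x$.

A word that admits no deduplication is \emph{irreducible}, and
$\irr_U(n)$ is the set of such words of length $n$. If $z\to^* r$ with
$r$ irreducible, then $r$ is a \emph{root} of $z$. Every word has a
root, because each step shortens it. Also, if $z\to^* x$, then each
root of $x$ is a root of $z$.

\begin{definition}
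The pair $(\Sigma,U)$ is a \emph{unique-root pair} if every word in
$\Sigma^*$ has exactly one root.
\end{definition}

We call a word \emph{plain} if no letter occurs in it twice, and a
deduplication \emph{plain} if its base is plain. When $v$ is plain,
any two positions of $vv$ that carry the same letter are exactly $|v|$
apart.

\begin{example}
For $U=\{1,2,3\}$, the step $abaaba\to_3 aba$ is not plain. The two
plain steps $abaaba\to_1 ababa\to_2 aba$ have the same effect.
\end{example}

\section{$k$- and $\leq k$-Tandem Duplication}\label{sec:unique}

This section treats $U=\{k\}$, $U=\{1,2\}$, and $U=\{1,2,3\}$ together,
over any alphabet. We start with the observation from~\cite{CCKN}.

\begin{lemma}\label{lem:plain}
If $U=\{1,2\}$ or $U=\{1,2,3\}$, then every deduplication can be
replaced by a sequence of plain deduplications.
\end{lemma}

\begin{IEEEproof}
A base that is not plain has the form $aa$, $aab$, $aba$, or $baa$,
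where the letters $a$ and $b$ may coincide. Its deduplication splits
into two steps with shorter bases:
\begin{align*}
aaaa&\to_1 aaa\to_1 aa, & aabaab&\to_1 aabab\to_2 aab,\\
abaaba&\to_1 ababa\to_2 aba, & baabaa&\to_1 babaa\to_2 baa.
\end{align*}
The claim follows by induction on the length of the base.
\end{IEEEproof}

The next lemma takes the place of the enumeration.

\begin{lemma}\label{lem:overlap}
Let $x$ and $y$ arise from a word $z$ by deduplicating an occurrence of
$uu$ and an occurrence of $vv$, respectively. Suppose that $|u|=|v|$,
or that $u$ and $v$ are both plain. Then either $x=y$, or there is a
word $w$ with $x\to w$ and $y\to w$.
\end{lemma}

\begin{example}
In $ababa$, the squares $abab$ and $baba$ both lead to $aba$. In
$ababcabc$, the squares $abab$ and $abcabc$ share two positions and can
be deduplicated in either order:
\[
\begin{CD}
ababcabc @>{2}>> abcabc\\
@V{3}VV @VV{3}V\\
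ababc @>{2}>> abc
\end{CD}
\]
\end{example}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:overlap}]
Let $p=\min(|u|,|v|)$. Disjoint squares can be deduplicated in either
order, so assume that the two occurrences meet. Let $t$ be their common
part, and let $f$ be the substring of $z$ that they cover together.

Suppose first that $|t|\leq p$. Then neither square contains the other,
and by symmetry we may take $uu$ to be on the left. Thus $u=u't$ and
$v=tv'$ for some words $u',v'$, and
\[ f=u\,(u'tv')\,v. \]
Deduplicating $uu$ erases the initial $u$ and leaves $u'vv$.
Deduplicating $vv$ erases the final $v$ and leaves $uuv'$. One more
step takes each of these to $u'tv'$, which gives $w$.

Suppose now that $|t|>p$. Then $t$ contains two positions at distance
$p$. They carry the same letter, since they lie in a square whose base
has length $p$. They also lie in the other square, so if the bases are
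plain, its base has length $p$ as well. Hence $|u|=|v|=p$ under either
hypothesis. Two positions of $f$ at distance $p$ cannot lie on opposite
sides of $t$, so they belong to a common square and carry the same
letter. Equivalently, erasing the first $p$ letters of $f$ gives the
same word as erasing its last $p$ letters. As one square is a prefix of
$f$ and the other is a suffix, these erasures are our two
deduplications, and $x=y$.
\end{IEEEproof}

\begin{theorem}\label{th:unique}
If $U$ is a singleton, $\{1,2\}$, or $\{1,2,3\}$, then $(\Sigma,U)$ is
a unique-root pair.
\end{theorem}

\begin{IEEEproof}
We show by induction on $|z|$ that any two roots $r,r'$ of $z$ are
equal. This is clear if $z$ is irreducible. Otherwise write
\[ z\to x\to^* r,\qquad z\to y\to^* r'. \]
If $U$ is a singleton, the two first steps have the same length. If
not, Lemma~\ref{lem:plain} lets us take them to be plain. By
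Lemma~\ref{lem:overlap}, $x$ and $y$ reduce to a common word, and so
they have a common root. By the induction hypothesis for $x$ and for
$y$, that root equals both $r$ and $r'$.
\end{IEEEproof}

\section{Tandem-Duplication Codes}\label{sec:codes}

A code $C\subseteq\Sigma^n$ \emph{corrects all errors} if no two of its
words have a common descendant, and it is \emph{optimal} if no such
code is larger. Theorem~\ref{th:unique} gives the codes of this kind
found in~\cite{JFSB}. Their optimality comes from the next lemma, which
is proved there by the difference transform for $U=\{k\}$ (see
also~\cite{LMM}) and by a regular expression for $U=\{1,2\}$. We
instead let two duplications commute, an idea that appears
in~\cite{Leu} and, case by case for short lengths, in~\cite{Kov}.

\begin{lemma}\label{lem:cone}
If $U$ is a singleton or $\{1,2\}$, then any two descendants of a word
have a common descendant.
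\end{lemma}

\begin{IEEEproof}
Consider two single duplications applied to a word $z$. The copied
blocks differ in length by at most one, so neither extends beyond the
other on both sides. We can therefore write $z=\alpha f\beta$, where
one block $u$ is a prefix of $f$ and the other block $v$ is a suffix of
$f$. The two results are $\alpha uf\beta$ and $\alpha fv\beta$, and one
more duplication takes each of them to $\alpha ufv\beta$. Given
sequences of $i$ and $j$ duplications from the same word, we use this
fact to fill an $i\times j$ grid one cell at a time. The far corner is
a common descendant.
\end{IEEEproof}

\begin{construction}\label{con:code}
Let $U$ be a singleton, $\{1,2\}$, or $\{1,2,3\}$, let $k=\min U$, and
let $n\geq k$. For each $0\leq i<\lfloor n/k\rfloor$ and each
$r\in\irr_U(n-ik)$, append to $r$ a total of $i$ copies of its suffix
of length $k$. Let $C\subseteq\Sigma^n$ consist of the resulting words.
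\end{construction}

\begin{theorem}
The code $C$ of Construction~\ref{con:code} corrects all errors, and
\[ |C|=\sum_{i=0}^{\lfloor n/k\rfloor-1}|\irr_U(n-ik)|. \]
It is optimal when $U$ is a singleton or $\{1,2\}$.
\end{theorem}

\begin{IEEEproof}
Every descendant of the word built from $r$ has $r$ as its only root,
by Theorem~\ref{th:unique}. This gives the first two claims. A
deduplication preserves length modulo $k$ and leaves at least $k$
letters, so the root of any word in $\Sigma^n$ is among the words $r$
used in the construction. A code larger than $C$ thus has two words
with the same root, and Lemma~\ref{lem:cone} gives them a common
descendant.
\end{IEEEproof}

For $U=\{k\}$ and $\Sigma=\Z_q$, this is the run-length formula
of~\cite{JFSB}. Indeed, a word $x$ of length $\ell\geq k$ is specified
by freely choosing its first $k$ letters and the $\ell-k$ differences
$x_{j+k}-x_j$, and it is irreducible exactly when no $k$ consecutive
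differences vanish.

\section{Duplication Roots}\label{sec:roots}

We return to arbitrary sets $U$. In this section $a$, $b$, and $c$
denote distinct letters. The first two lemmas account for the extra
unique-root pairs over small alphabets. They follow~\cite{JFSB}, where
the second is described as folklore.

\begin{lemma}\label{lem:unary}
Let $\Sigma=\{a\}$ and $k=\min U$. Roots are unique exactly when
$U\subseteq k\N$.
\end{lemma}

\begin{IEEEproof}
The irreducible words are those of length less than $2k$, and the roots
of any other word have lengths in $\{k,\dots,2k-1\}$. If
$U\subseteq k\N$, then length modulo $k$ is preserved, and it
determines the root. Suppose instead that $k\nmid m$ for some $m\in U$.
Steps of length $k$ take $a^{2m}$ and $a^m$ to roots whose lengths
differ modulo $k$. Both are roots of $a^{2m}$, since $a^{2m}\to a^m$.
\end{IEEEproof}

\begin{lemma}\label{lem:binary}
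If $\Sigma=\{a,b\}$ and $\{1,2\}\subseteq U$, then roots are unique.
\end{lemma}

\begin{IEEEproof}
A non-empty irreducible word avoids $aa$, $bb$, $abab$, and $baba$, so
it is one of $a$, $b$, $ab$, $ba$, $aba$, $bab$. These six words are
distinguished by their first letter, last letter, and set of letters,
all of which are preserved by deduplication.
\end{IEEEproof}

All remaining pairs are excluded by three families of words.

\begin{lemma}\label{lem:necessary}
Let $(\Sigma,U)$ be a unique-root pair with $|\Sigma|\geq2$ and
$|U|\geq2$. Then
\begin{enumerate}
\item $1\in U$;
\item $2\in U$;
\item if $|\Sigma|\geq3$, then $U\subseteq\{1,2,3\}$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
In each part we assume the contrary and find a word with two roots.

1) Let $k<m$ be the two smallest elements of $U$, so that $k\geq2$, and
put
\[ z=a^{m-2}b\,a^{m-1}b\,a^{k-1}b=(a^{m-2}ba)^2a^{k-2}b. \]
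Since $m-2\geq k-1$, we have
\begin{align*}
z&\to_m a^{m-2}b\,a^{k-1}b\to_k a^{m-2}b,\\
z&\to_k a^{m-2}b\,a^{m-1}b,
\end{align*}
where both steps of length $k$ act on the suffix $(a^{k-1}b)^2$. The
first line leads to a root with a single $b$.

The second line ends in a word of the form $a^iba^jb$ with $j\geq k$
and length less than $2m$. Any such word is too short for a step of
length other than $k$. Its two $b$'s are more than $k$ apart, so
neither lies in a square with base of length $k$. The only possible
step is thus $a^{2k}\to a^k$ within a run, and the result is again a
word of this form. Hence $z$ also has a root with two $b$'s.

2) Take $m\in U$ with $m>1$. Since $1\in U$,
\[ (a^{m-1}b)^2\to_m a^{m-1}b\to_1^* ab,\qquad
   (a^{m-1}b)^2\to_1^* abab. \]
If $2\notin U$, both $ab$ and $abab$ are irreducible.

3) Take $m\in U$ with $m\geq4$. Since $1,2\in U$,
\begin{align*}
(a^{m-3}bcb)^2c&\to_m a^{m-3}bcbc\to_1^* abcbc\to_2 abc,\\
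(a^{m-3}bcb)^2c&\to_1^* abcbabcbc\to_2 abcbabc,
\end{align*}
and neither $abc$ nor $abcbabc$ contains a square.
\end{IEEEproof}

The word in the last part is the known example $abcbabcbc$
(see~\cite{JFB}) with the letter $a$ stretched into runs; a similar
stretching is used in~\cite{JFSB}. We can now assemble the
classification.

\begin{theorem}[Jain, Farnoud, Schwartz, and Bruck~\cite{JFSB}]\label{th:all}
For a non-empty alphabet $\Sigma$ and a non-empty set $U\subseteq\N$
with least element $k$, the unique-root pairs $(\Sigma,U)$ are exactly
those in the following table.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|l}
\hline
$|\Sigma|=1$ & $U\subseteq k\N$\\ \hline
$|\Sigma|=2$ & $U=\{k\}$ or $U\supseteq\{1,2\}$\\ \hline
$|\Sigma|\geq3$ & $U=\{k\}$, $U=\{1,2\}$, or $U=\{1,2,3\}$\\ \hline
\end{tabular}
\end{center}
\end{theorem}

\begin{IEEEproof}
Lemma~\ref{lem:unary} settles the first row. The pairs in the other two
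rows have unique roots by Theorem~\ref{th:unique} and
Lemma~\ref{lem:binary}. Conversely, if $|\Sigma|\geq2$, roots are
unique, and $U\neq\{k\}$, then Lemma~\ref{lem:necessary} gives
$\{1,2\}\subseteq U$, and also $U\subseteq\{1,2,3\}$ when
$|\Sigma|\geq3$.
\end{IEEEproof}

\section{Conclusion}\label{sec:conc}

Uniqueness of roots for a fixed length and for lengths up to $3$ has a
single cause: after passing to suitable bases, two deduplications
either commute or agree. The argument also shows why the threshold is
$3$. Lemma~\ref{lem:overlap} places no bound on the length, so plain
deduplications alone lead to a unique final word for every $\Sigma$ and
$U$. It is Lemma~\ref{lem:plain} that fails at length $4$, since
$abcbabcb$ contains no shorter square, and this very square produces
the last counterexample in Lemma~\ref{lem:necessary}. It would be
interesting to know whether the normal form under plain deduplications
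helps in constructing codes for channels whose roots are not unique.

\end{document}
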